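\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\vol}{vol}

\title{Increasing the volume of an alternating knot\\ by a crossing change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We disprove the conjecture of Champanerkar, Kofman and Purcell that
changing crossings of an alternating hyperbolic knot lowers its volume.
The proof glues one pair of shaped blocks in two ways.  The alternating
gluing is balanced, while the other has line defects that leave room
for two more tetrahedra.  We obtain an explicit counterexample with
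$323$ crossings, and knots whose volume grows by more than $1.2$ at each
of arbitrarily many successive crossing changes.
\end{abstract}

\section{Introduction}

Among all knots with a given projection, the alternating one is in many
respects the most complicated.  For instance, changing a nonempty proper
subset of the crossings of a reduced alternating diagram strictly lowers
the determinant \cite[Proposition 1.12]{CKP}.  Champanerkar, Kofman and
Purcell stated the same property for hyperbolic volume as a conjecture
\cite[Conjecture 1.13]{CKP}.  For an alternating hyperbolic knot $K$, it
asserts that
\begin{equation}
  \label{eq:conj}
  \vol(K') < \vol(K)
\end{equation}
when $K'$ is obtained by changing (a) one crossing, or (b) any nonempty
proper subset of the crossings.  Part (a) was checked by computer for all
alternating knots with at most $18$ crossings, about $10.7$ million
knots \cite{CKP}.  To our knowledge, both parts have remained open.

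We show that both parts are false.  A single crossing change increases
the volume of an explicit alternating knot with $323$ crossings
(Theorem~\ref{thm:explicit}).  Moreover, the gain from several crossing
changes is unbounded, and can exceed four percent of the volume
(Theorem~\ref{thm:main}).

The argument combines three facts:
\begin{itemize}
\item As twist regions grow long, the volume of a knot converges to that
  of a trivalent graph.  This graph does not remember the checkerboard
  coloring, which is what singles out the alternating choice of
  crossings.

\item For our knots, the graphs before and after the crossing change
  consist of the same two blocks, glued along a four-punctured sphere in
  different ways.

\item The blocks have shaped triangulations for which the alternating
  gluing has total angle $2\pi$ around every internal edge.  The other
  gluing has line defects, and the missing angles are exactly those of
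  two ideal tetrahedra.
\end{itemize}
The volume of these two tetrahedra is a lower bound for the gain in the
limit.

The language of line defects comes from the work of Shim, Sun, Wang and Yagi \cite{SSWY}
on the tetrahedron equation.  They compare two arrangements of
two-colored blocks by cutting the blocks into shaped tetrahedra, admitting
line defects, and keeping track of the total angles.  In their setting
the defects on the two sides agree, which gives an identity of partition
functions.  In ours the defects differ by a definite sign, which gives an
inequality of volumes.  We use their terminology but none of their
state integrals.

The other ingredients are classical.  Cutting augmented links along
thrice-punctured spheres goes back to Adams \cite{Ada85,Ada86}, and the
description by trivalent graphs appears in van der Veen \cite{vdV}.  Our
block is a deformation of the double of a right-angled antiprism of
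Thurston \cite[\S6.8]{Thu}.  Pairs of tetrahedra layered on a
four-punctured sphere are the building blocks of the triangulations of
two-bridge links of Sakuma and Weeks \cite{SW}, which Gu\'eritaud and
Futer studied through angle structures \cite{GF}.

Section~\ref{sec:knots} defines the knots and reduces the problem to two
trivalent graphs.  It locates the difference between them in the slopes
of a gluing (Lemma~\ref{lem:slopes}).

Section~\ref{sec:shaped} constructs the shaped block
(Lemma~\ref{lem:block}) and compares its two gluings
(Proposition~\ref{prop:compare}).

Section~\ref{sec:filling} returns to knots by Dehn filling.

\section{Alternating knots and trivalent graphs}
\label{sec:knots}

\subsection{The knots}

A connected plane graph $G$ determines an alternating link diagram with
one crossing on each edge of $G$.  Its black regions contain the vertices
of $G$, and its white regions correspond to the faces.  We fix the
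convention that the overstrand at a crossing, turned counterclockwise,
sweeps out the black corners.  The determinant of the link is the number
of spanning trees of $G$, and the link is a knot exactly when this number
is odd.

Let $G_1$ be the complete graph on the vertices $1$, $i$, $-1$, $-i$ of
the sphere $\C \cup \{\infty\}$, drawn as follows.  Four \emph{heavy}
edges are the arcs of the unit circle.  Two \emph{light} edges are the
real segment from $-1$ to $1$, and the imaginary segment from $i$ to $-i$
through $\infty$.  We mark the second light edge.

For $m \geq 2$, let $G_m$ be a row of $m$ copies of $G_1$.  Each new copy
shares one heavy edge with the previous copy and is drawn inside a face
adjacent to that edge.  When a copy shares two heavy edges, we take them
to be disjoint.  The light edges of $G_m$ then form two disjoint paths
that cover all the vertices.

Replace each heavy edge $e$ by $n_e \geq 2$ parallel edges.  We take $n_e$
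odd for one heavy edge that joins the two paths, and even for all the
others.  The edges of odd multiplicity form a spanning tree, so the total
number of spanning trees is odd.  We therefore obtain an alternating knot
$K$.  Its diagram is reduced and prime because the graph is loopless and
$2$-connected.  It is not the diagram of a $(2,q)$ torus knot, so $K$ is
hyperbolic \cite{Men}.

The diagram has a twist region with $n_e$ crossings for each heavy edge,
and $m$ marked crossings.  For a set $J$ of marked crossings, let $K_J$
be the knot obtained by changing the crossings in $J$.  Thus
$K_\emptyset = K$.

\subsection{From knots to graphs}

Encircle the twist region of each heavy edge $e$ by a circle $C_e$, which
bounds a disk meeting the knot in two points, and put
\begin{equation}
  M_J = S^3 \setminus \Bigl(K_J \cup \bigcup_e C_e\Bigr) \,.
\end{equation}
A full twist along the disk changes $n_e$ by $2$.  Hence $M_J$ depends on
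the numbers $n_e$ only through their parities, and $S^3 \setminus K_J$ is
a Dehn filling of this fixed manifold along the cusps $C_e$.

The \emph{exterior} of a trivalent graph in $S^3$ is obtained by removing
the graph together with a small open ball around each vertex.  Its
boundary consists of one thrice-punctured sphere for each vertex.  We call
these spheres \emph{pants}.  Up to isotopy, a pair of pants contains
exactly three simple arcs that join distinct punctures.  These are its
\emph{seams}, and they cut it into two ideal triangles.

Cut $M_J$ along the twice-punctured disks bounded by the circles $C_e$,
and undo each twist region by rotating one copy of its disk.  The result
is the exterior of a trivalent graph.  This graph is obtained from the
diagram by replacing each twist region with a single edge along its axis,
at each end of which the two strands meet in a vertex.  We call such an
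edge a \emph{leg}.  The two copies of the disk become the pants at the
ends of the leg, and the cusp torus of $C_e$ becomes the annulus around
the leg.

For $m = 1$, let $\Gamma$ be the graph obtained from $K$, and let
$\Gamma'$ be the graph obtained after the marked crossing is changed.  We
write $E$ and $E'$ for their exteriors.

\begin{lemma}
  \label{lem:pieces}
  The manifold $M_J$ is obtained from $m - |J|$ copies of $E$ and $|J|$
  copies of $E'$ by gluing their boundary pants in pairs.
\end{lemma}

\begin{proof}
  For $m = 1$ this is the construction above.  In general, let $e$ be a
  heavy edge shared by two copies of $G_1$.  There is a circle that runs
  along $e$, returns through a face of $G_m$, and separates the earlier
  copies from the later ones.  It meets the trivalent graph in three
  points: once on the leg of $e$, and once on the boundary of each of the
  black regions at the ends of $e$.  A sphere through this circle,
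  transverse to the projection plane, gives a thrice-punctured sphere in
  the exterior.  Shrinking either side of the sphere to a vertex leaves
  the graph associated with the copies on the other side.  Cutting along
  these $m-1$ spheres proves the lemma.
\end{proof}

\subsection{Square tangles and their slopes}

Write $S^3 = (\C \times \R) \cup \{\infty\}$, and let NE, NW, SW, SE be the
four diagonal directions in $\C$.  The legs of $\Gamma$ and $\Gamma'$ run
in these directions, from radius $1/2$ to radius $2$.  Their inner ends
are joined by the edges
\[
  \text{NE--NW}, \quad \text{SW--SE}, \quad
  \text{NW--SE}, \quad \text{NE--SW},
\]
of which the last two cross at $0$.  Their outer ends are joined by the
edges
\[
  \text{NW--SW}, \quad \text{NE--SE}, \quad
  \text{NW--SE}, \quad \text{NE--SW},
\]
of which the last two cross at $\infty$.

The legs puncture the unit sphere $\Sigma$ in four points of its equator.
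A \emph{slope} is an isotopy class of two disjoint arcs on $\Sigma$ that
join the punctures in pairs.  We need four slopes:
\begin{center}
  \begin{tabular}{c|l}
    $0$ & the equatorial arcs NE--NW and SW--SE \\
    $\infty$ & the equatorial arcs NW--SW and NE--SE \\
    $1$ & NW--SE in the upper hemisphere, NE--SW in the lower \\
    $-1$ & NE--SW in the upper hemisphere, NW--SE in the lower
  \end{tabular}
\end{center}
Each of the triples $\{0,\infty,1\}$ and $\{0,\infty,-1\}$ is an ideal
triangulation of the punctured sphere.

A \emph{square tangle} is a ball containing a $4$-cycle, with an edge from
each vertex to the boundary, such that the whole graph lies in a properly
embedded disk $\Delta$.  The circle $\partial\Delta$ consists of four arcs
between punctures.  Opposite arcs determine two slopes, which we call the
slopes of the tangle.

\begin{lemma}
  \label{lem:slopes}
  The sphere $\Sigma$ splits each of $\Gamma$ and $\Gamma'$ into two
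  square tangles.  The inner tangle has slopes $\{0,1\}$ in both cases.
  The outer tangle has slopes $\{\infty,1\}$ for $\Gamma$, and
  $\{\infty,-1\}$ for $\Gamma'$.
\end{lemma}

\begin{proof}
  The black corners at the crossing $0$ lie along the real axis, so the
  overstrand there is NW--SE.  The map $z \mapsto i/z$ preserves $G_1$ and
  the orientation of the sphere.  It takes $0$ to $\infty$ and preserves
  the line NW--SE.  Hence, in the alternating diagram, the overstrand at
  $\infty$ is also NW--SE.

  Push the inner $4$-cycle onto the sphere of radius $1/2$, with the
  overstrand in the upper hemisphere and the understrand in the lower one.
  It becomes a simple closed curve made of the arcs of slopes $0$ and $1$.
  The radial cone over this curve is the required disk $\Delta$.  The same
  argument on the sphere of radius $2$ gives slopes $\infty$ and $1$ for
  the outer tangle of $\Gamma$.  Changing the crossing at $\infty$ replaces
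  $1$ by $-1$.
\end{proof}

So it is the alternating choice that makes the two tangles share a slope.

\section{Shaped triangulations and line defects}
\label{sec:shaped}

\subsection{Shapes, lengths and volume}

A \emph{shape structure} on an ideal triangulation gives each tetrahedron
the dihedral angles of an ideal hyperbolic tetrahedron.  These are three
positive numbers with sum $\pi$, one for each pair of opposite edges.  The
volume of the tetrahedron is the sum of the Lobachevsky function
\[
  \Lambda(t) = -\int_0^t \log|2\sin u| \, du
\]
over the three angles, and it is positive.  As in \cite{SSWY}, an internal
edge is \emph{balanced} if its total angle is $2\pi$, and is a \emph{line
defect} otherwise.

Choose a horosphere at each vertex of an ideal tetrahedron.  The
\emph{$\lambda$-length} of an edge is $e^{\ell/2}$, where $\ell$ is the
signed distance between the horospheres at its ends.  The three products
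of $\lambda$-lengths of opposite edges are proportional to the sines of
the corresponding dihedral angles, and this is the only constraint on the
six $\lambda$-lengths.

We use two standard facts about an ideal triangulation of the interior $M$
of a compact orientable $3$-manifold with torus boundary.

\begin{itemize}
\item \emph{Gluing.}  Suppose that all edges are balanced, and that
  horospheres can be chosen so that identified edges have equal
  $\lambda$-lengths.  Then the tetrahedra form the complete hyperbolic
  structure of $M$.  Indeed, the faces can be glued by isometries that
  match the horospheres.  The holonomy around each edge is then trivial,
  and the horospherical triangles close up into Euclidean tori.  If there
  are boundary faces and every boundary edge has total angle $\pi$, the
  same argument gives a structure with totally geodesic boundary.

\item \emph{Maximality} (Casson and Rivin; see \cite{Riv} and
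  \cite[Theorem 1.3]{FG}).  If one shape structure on the triangulation
  gives the complete hyperbolic structure, then every shape structure on
  it with all edges balanced has total volume at most $\vol(M)$.
\end{itemize}

\subsection{The shaped block}

The \emph{block} $Q$ is the exterior of a square tangle.  Its boundary
consists of four pants and a four-punctured sphere.  Label the legs
$T_1, \dots, T_4$ in cyclic order, and label the edges of the cycle
$S_0, \dots, S_3$ so that $T_j$ meets $S_{j-1}$ and $S_j$.  Indices are
taken modulo $4$.

The disk $\Delta$ cuts $Q$ into two ideal antiprisms.  The ideal vertices
of each are the $S_j$ and $T_j$, and its faces are
\begin{itemize}
\item the square $S_0S_1S_2S_3$ and the triangles $T_jS_jT_{j+1}$, which
  lie in $\Delta$;
\item the triangles $S_{j-1}S_jT_j$, each of which is half of a pair of
  pants; and
\item the square $T_1T_2T_3T_4$, which is half of the four-punctured
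  sphere.
\end{itemize}
Let $P$ be this antiprism, with the diagonals $S_0S_2$ and $T_1T_3$ added,
triangulated by coning from $S_0$.  It has seven tetrahedra.  The
permutation
\begin{equation}
  \sigma = (S_1\,S_3)(T_1\,T_4)(T_2\,T_3)
\end{equation}
is a symmetry of the antiprism that preserves $S_0S_2$ and takes $T_1T_3$
to $T_2T_4$.  We triangulate $Q$ by two copies of $P$, gluing each face
$F \subset \Delta$ of the first copy to the face $\sigma(F)$ of the second.

The four-punctured sphere is then triangulated by three slopes:
\begin{equation}
  r_\alpha = \{T_2T_3, T_4T_1\} \,, \qquad
  r_\beta = \{T_1T_2, T_3T_4\} \,, \qquad
  r_\delta = \{\text{the two diagonals}\} \,.
\end{equation}
Either slope of the tangle can serve as $r_\alpha$, by a cyclic relabeling.
Either of the two slopes that complete the triangulation can serve as
$r_\delta$, by the choice of which half is the first copy of $P$.

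The shapes depend on one parameter $w \in [1/2, 1)$.  Put
\begin{equation}
  x = \sqrt{1+w^2} \,, \quad y = 1-w \,, \quad
  \alpha = x+iy \,, \quad \beta = 2/\alpha \,, \quad
  \delta = 2 + i(\alpha-\beta) \,.
\end{equation}
Direct calculation gives
\begin{equation}
  \label{eq:identities}
  x^2 - y^2 = 2w \,, \qquad
  |\alpha|^2 = 2(1-w+w^2) \,, \qquad
  \alpha\delta = 2xw > 0 \,.
\end{equation}
Define $p = 2-i\alpha$ and $q = 2+i\alpha$, and the angles
\begin{equation}
  \theta = \arg\alpha \,, \qquad
  \varphi = -\arg p \,, \qquad
  \psi = \arg q \,.
\end{equation}
Since $0 < y \leq 1/2$ and $1 < x < 2-y$, we have
\begin{equation}
  \label{eq:range}
  0 < \theta < \pi/6 \,, \qquad 0 < \varphi < \psi < \pi/4 \,.
\end{equation}

\begin{lemma}
  \label{lem:block}
  For each $w \in [1/2,1)$, the triangulation of $Q$ has a shape structure
  and a choice of horospheres such that identified edges have equal
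  $\lambda$-lengths and all internal edges are balanced.  The boundary
  edges have the following data:
  \begin{center}
    \begin{tabular}{c|cccc}
      edge & seam & $r_\alpha$ & $r_\beta$ & $r_\delta$ \\ \hline
      total angle & $\pi$ & $\pi$ & $\pi+4\theta$ & $\pi-4\theta$ \\
      $\lambda$-length & $1$ & $|\alpha|$ & $|\beta|$ & $|\delta|$
    \end{tabular}
  \end{center}
\end{lemma}

\begin{proof}
  In the upper half-space model, a nonzero vector $(u_1,u_2) \in \C^2$
  determines the ideal point $-u_1/u_2$ and a horosphere there.  The
  horosphere has Euclidean diameter $|u_2|^{-2}$, or height $|u_1|^2$ if
  $u_2 = 0$.  The $\lambda$-length between two such horospheres is the
  absolute value of the determinant of the two vectors.  Assign to $S_j$
  and $T_j$ the vectors
  \begin{equation}
    \begin{gathered}
      s_0 = (1,0) \,, \quad s_1 = (0,1) \,, \quad
      s_2 = (-1,\beta) \,, \quad s_3 = (-\alpha,1) \,, \quad
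      s_4 = -s_0 \,, \\
      t_j = s_{j-1} + i s_j \qquad (j = 1,2,3,4) \,.
    \end{gathered}
  \end{equation}
  Since $\det(s_{j-1},s_j) = 1$, all edges of the triangles $S_{j-1}S_jT_j$
  have $\lambda$-length $1$.  Also,
  \begin{equation}
    \det(t_2,t_3) = \det(t_1,t_4) = i\alpha \,, \quad
    \det(t_1,t_2) = \det(t_3,t_4) = i\beta \,, \quad
    \det(t_1,t_3) = i\delta \,.
  \end{equation}
  The $\lambda$-lengths of the edges in $\Delta$ are thus invariant under
  $\sigma$, which proves the assertions about lengths.

  We turn to the angles.  The vertices are
  \begin{equation}
    \begin{gathered}
      S_0 = \infty \,, \quad S_1 = 0 \,, \quad S_2 = \alpha/2 \,, \quad
      S_3 = \alpha \,, \\
      T_1 = i \,, \quad T_2 = \alpha/p \,, \quad
      T_3 = \alpha - \alpha/q \,, \quad T_4 = \alpha + i \,.
    \end{gathered}
  \end{equation}
  The tetrahedra of $P$ are the cones from $\infty$ over the seven triangles
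  in Figure~\ref{fig:P}.  The outer sides of the figure are parallel to
  $\alpha$ and $i$, and the inner sides are
  \begin{equation}
    \begin{aligned}
      T_2 - S_1 &= \frac{\alpha}{p} \,, &
      T_2 - T_1 &= -\frac{2i}{p} \,, &
      T_2 - S_2 &= \frac{i\alpha^2}{2p} \,, &
      T_3 - T_2 &= \frac{\alpha^3}{pq} \,, \\
      T_3 - S_3 &= -\frac{\alpha}{q} \,, &
      T_3 - T_4 &= -\frac{2i}{q} \,, &
      T_3 - S_2 &= \frac{i\alpha^2}{2q} \,, &
      T_3 - T_1 &= \frac{\alpha\delta}{q} \,.
    \end{aligned}
  \end{equation}
  Taking arguments, and using $\alpha\delta > 0$, we find the following
  angles at the three vertices of each triangle, in the order listed:
  \begin{equation}
    \label{eq:angles}
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|ccc}
      S_1T_2T_1 & \frac\pi2-\theta-\varphi & \frac\pi2+\theta & \varphi \\
      S_1S_2T_2 & \varphi & \frac\pi2-\theta-\varphi & \frac\pi2+\theta \\
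      S_2T_3T_2 & \varphi+\psi & \frac\pi2-\theta-\varphi
                & \frac\pi2+\theta-\psi \\
      S_2S_3T_3 & \frac\pi2+\theta-\psi & \psi & \frac\pi2-\theta \\
      S_3T_4T_3 & \frac\pi2+\theta-\psi & \psi & \frac\pi2-\theta \\
      T_1T_2T_3 & \frac\pi2-\varphi-\psi & \frac\pi2-3\theta+\psi
                & 3\theta+\varphi \\
      T_1T_3T_4 & \theta+\psi & \frac\pi2 & \frac\pi2-\theta-\psi
    \end{array}
  \end{equation}
  All entries are positive by \eqref{eq:range}.

  The angle of a triangle at a vertex is the dihedral angle of its
  tetrahedron at two edges: the vertical edge over that vertex, and the
  edge over the opposite side.  Adding entries of \eqref{eq:angles} gives
  the total angles in $P$:
  \begin{center}
    \renewcommand{\arraystretch}{1.2}
    \begin{tabular}{l|c}
      $S_0T_2$, $S_0T_3$ & $2\pi$ \\
      $S_0S_2$ & $\pi$ \\
      $S_0S_3$, $S_0T_1$, $S_1S_2$, $S_1T_1$, $S_3T_3$, $S_2T_3$
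        & $\pi/2+\theta$ \\
      $S_0S_1$, $S_0T_4$, $S_3S_2$, $S_3T_4$, $S_1T_2$, $S_2T_2$
        & $\pi/2-\theta$ \\
      $T_2T_3$, $T_4T_1$ & $\pi/2$ \\
      $T_1T_2$, $T_3T_4$ & $\pi/2+2\theta$ \\
      $T_1T_3$ & $\pi-4\theta$
    \end{tabular}
  \end{center}
  The edges in the first and last rows belong to only one copy of $P$.
  Every other edge is identified with its image under $\sigma$ in the other
  copy.  The third and fourth rows list the twelve seams, and $\sigma$
  exchanges these two rows.  It preserves each of the second, fifth and
  sixth rows.  This gives the stated total angles in $Q$.
\end{proof}

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=3.2, font=\small]
    \coordinate (S1) at (0,0);
    \coordinate (S2) at (0.596,0.176);
    \coordinate (S3) at (1.191,0.352);
    \coordinate (T1) at (0,1);
    \coordinate (T2) at (0.343,0.323);
    \coordinate (T3) at (0.615,0.555);
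    \coordinate (T4) at (1.191,1.352);
    \fill[black!15] (S1) -- (S2) -- (T2) -- cycle;
    \fill[black!15] (S2) -- (S3) -- (T3) -- cycle;
    \draw (S1) -- (S3) -- (T4) -- (T1) -- cycle;
    \draw (S1) -- (T2) -- (S2) -- (T3) -- (S3);
    \draw (T1) -- (T2) -- (T3) -- (T4);
    \draw[dashed] (T1) -- (T3);
    \node[below left] at (S1) {$S_1$};
    \node[below] at (S2) {$S_2$};
    \node[below right] at (S3) {$S_3$};
    \node[above left] at (T1) {$T_1$};
    \node[left] at (T2) {$T_2$};
    \node[above=3pt] at (T3) {$T_3$};
    \node[above right] at (T4) {$T_4$};
  \end{tikzpicture}
  \caption{The antiprism $P$ seen from $S_0 = \infty$.  The shaded
    triangles lie in pants.}
  \label{fig:P}
\end{figure}

The total angles do not involve $\varphi$ and $\psi$, which play the role
of the shape gauge parameters in \cite{SSWY}.  We write $Q(w)$ for the
shaped block.  Its volume is twice the sum of $\Lambda$ over the $21$
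entries of \eqref{eq:angles}.

\subsection{The two gluings}

Let $w_0 = 0.78615\ldots$ and $w_1 = 0.64779\ldots$ be the solutions in
$(1/2,1)$ of
\begin{equation}
  \label{eq:w}
  w_0^2(1+w_0^2) = 1 \,, \qquad 2w_1(1-w_1+w_1^2) = 1 \,.
\end{equation}

\begin{proposition}
  \label{prop:compare}
  The exteriors $E$ and $E'$ have complete hyperbolic structures with
  totally geodesic boundary.  Their volumes $V$ and $V'$ satisfy $V' > V$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:slopes}, each exterior is the union of two blocks.  We
  give both blocks the shape $Q(w)$, and assign the slopes
  $(r_\alpha,r_\beta,r_\delta)$ as follows:
  \begin{center}
    \begin{tabular}{c|cc}
      & inner block & outer block \\ \hline
      $E$ & $(1,0,\infty)$ & $(1,\infty,0)$ \\
      $E'$ & $(0,1,\infty)$ & $(\infty,-1,0)$
    \end{tabular}
  \end{center}

  In $E$, the two blocks induce the same triangulation of $\Sigma$, and we
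  glue them directly.  An edge of slope $1$ has total angle $\pi+\pi$.  An
  edge of slope $0$ or $\infty$ has total angle $(\pi+4\theta) +
  (\pi-4\theta)$.  So all internal edges are balanced for every $w$.  The
  $\lambda$-lengths agree across $\Sigma$ when $|\beta| = |\delta|$.  By
  \eqref{eq:identities} this means $xw = 1$, that is, $w = w_0$.  Hence $E$
  is hyperbolic with geodesic boundary, and
  \begin{equation}
    \label{eq:V}
    V = 2\vol Q(w_0) \,.
  \end{equation}

  In $E'$, the two triangulations of $\Sigma$ share the four equatorial
  edges, but have different diagonals in each hemisphere.  Each equatorial
  edge receives the angle $\pi + (\pi-4\theta)$ from the blocks.  It is
  thus a line defect with deficit $4\theta$.  Each diagonal receives
  $\pi+4\theta$ from the one block that contains it.

  We complete the triangulation by inserting one tetrahedron on each
  hemisphere.  Its edges are the four equatorial edges and the two diagonals
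  of that hemisphere.  Give it the angle $2\theta$ at the equatorial edges
  and $\pi-4\theta$ at the diagonals.  These angles are positive by
  \eqref{eq:range}.  The two tetrahedra together add $4\theta$ at each
  equatorial edge, so all internal edges are now balanced for every $w$.
  The total volume is
  \begin{equation}
    \label{eq:f}
    f(w) = 2\vol Q(w) + 2\bigl(2\Lambda(2\theta) + \Lambda(\pi-4\theta)\bigr) \,.
  \end{equation}

  The $\lambda$-lengths can be matched under two conditions.  First, the
  equatorial edges need $|\alpha| = |\delta|$.  Second, each new tetrahedron
  must admit the $\lambda$-length $|\alpha|$ on its equatorial edges and
  $|\beta|$ on its diagonals, which requires
  \begin{equation}
    \frac{|\beta|^2}{|\alpha|^2} = \frac{\sin 4\theta}{\sin 2\theta}
    = 2\cos 2\theta \,.
  \end{equation}
  By \eqref{eq:identities}, the first condition is
  $(1-w+w^2)^2 = w^2(1+w^2)$.  Since $|\alpha|^2\cos 2\theta = 2w$, the
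  second is $w|\alpha|^2 = 1$.  Both simplify to $2w(1-w+w^2) = 1$, so both
  hold at $w = w_1$.  Hence $E'$ is hyperbolic with geodesic boundary, and
  $V' = f(w_1)$.

  Finally, glue the pants of $E'$ in pairs, seams to seams, to form the link
  complement $M_J$ with $m = |J| = 1$.  Each seam has total angle $\pi$ and
  $\lambda$-length $1$ on both sides.  We get an ideal triangulation of $M_J$
  that is balanced for every $w$ and gives the complete structure at $w_1$.
  By maximality,
  \begin{equation}
    V' = f(w_1) \geq f(w_0) > 2\vol Q(w_0) = V \,,
  \end{equation}
  where the strict inequality holds because the two inserted tetrahedra
  have positive volume.
\end{proof}

This proof involves no numerical work.  For the quantitative statements
below, we evaluate \eqref{eq:V} and \eqref{eq:f}:
\begin{center}
  \begin{tabular}{c|cccc}
    & $\theta$ & $\varphi$ & $\psi$ & $\vol Q(w)$ \\ \hline
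    $w_0$ & $9.543^\circ$ & $29.881^\circ$ & $35.457^\circ$ & $12.276$ \\
    $w_1$ & $16.468^\circ$ & $26.864^\circ$ & $35.870^\circ$ & $12.153$
  \end{tabular}
\end{center}
At $w_1$, each inserted tetrahedron has volume about $0.731$.  Therefore
\begin{equation}
  \label{eq:numbers}
  V \approx 24.552 \,, \qquad V' \approx 25.768 \,.
\end{equation}

\section{Counterexamples by Dehn filling}
\label{sec:filling}

\subsection{Any number of crossing changes}

We use two theorems of Thurston \cite[Theorems 5.8.2 and 6.5.6]{Thu}; see
also \cite{NZ}.  If some cusps of a finite-volume hyperbolic $3$-manifold
are filled along slopes that all tend to infinity, then the filled
manifolds are eventually hyperbolic and their volumes converge to the
original volume.  Moreover, every hyperbolic Dehn filling has strictly
smaller volume than the original manifold.

\begin{theorem}
  \label{thm:main}
  Let $m \geq 1$ and $\varepsilon > 0$.  If all the numbers $n_e$ are
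  sufficiently large, then for every set $J$ of marked crossings the knot
  $K_J$ is hyperbolic and
  \begin{equation}
    \bigl| \vol(K_J) - mV - |J|(V'-V) \bigr| < \varepsilon \,.
  \end{equation}
  In particular, both parts of conjecture \eqref{eq:conj} are false.
\end{theorem}

\begin{proof}
  Any homeomorphism between two pants is isotopic to an isometry of their
  complete hyperbolic metrics.  By Lemma~\ref{lem:pieces} and
  Proposition~\ref{prop:compare}, the manifold $M_J$ is therefore
  hyperbolic, with volume $(m-|J|)V + |J|V'$.  As the numbers $n_e$ tend to
  infinity with fixed parities, so do the filling slopes on the cusps $C_e$.
  There are only finitely many sets $J$, so Thurston's theorem gives the
  estimate for all of them at once.

  For $\varepsilon < (V'-V)/2$, we obtain $\vol(K_J) > \vol(K)$ whenever $J$
  is nonempty.  Taking $|J| = 1$ contradicts part (a), and hence also
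  part (b).
\end{proof}

By \eqref{eq:numbers}, we have $V'-V > 1.2$ and $V'/V > 1.04$.  So for small
$\varepsilon$, changing the $m$ marked crossings one at a time raises the
volume by more than $1.2$ at every step.  Changing all of them multiplies it
by more than $1.04$.

\subsection{An explicit knot}

To make the result effective, we use a theorem of Futer, Kalfagianni and
Purcell \cite[Theorem 1.1]{FKP}.  Suppose that some cusps of a finite-volume
hyperbolic $3$-manifold $M$ have disjoint embedded horoball neighborhoods,
and are filled along slopes of length at least $L > 2\pi$ on the boundaries
of these neighborhoods.  Then the filled manifold is hyperbolic, and its
volume is at least
\begin{equation}
  \label{eq:FKP}
  \bigl(1 - (2\pi/L)^2\bigr)^{3/2} \vol(M) \,.
\end{equation}

\begin{lemma}
  \label{lem:length}
  Let $m = |J| = 1$.  The four cusps $C_e$ of $M_J$ have disjoint embedded
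  horoball neighborhoods on whose boundaries the slopes that produce $K_J$
  have length at least $n_e/2$.
\end{lemma}

\begin{proof}
  Choose each neighborhood so that the boundary of the twice-punctured disk
  has length $1$ on its cusp torus.  Consider two lifted horoballs with
  distinct centers.  After conjugation, the corresponding parabolic elements
  are $z \mapsto z+1$ and $z \mapsto z/(cz+1)$.  The horoballs then have
  height $1$ and diameter $1/|c|$.  Shimizu's lemma \cite{Shi} gives
  $|c| \geq 1$, so the open neighborhoods are embedded and disjoint.

  In $E'$, the cusp torus of $C_e$ is cut open into a flat annulus around a
  leg, with geodesic boundary circles of length $1$.  The projection plane
  meets each pair of pants in its three seams, which we isotope to be
  geodesic.  It meets the annulus in two disjoint arcs that run from one
  boundary circle to the other.  Their endpoints are antipodal on each
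  circle, because the two seams at a cusp of a pair of pants bisect the
  horocycle.  Hence the two arcs, oriented outward, have the same
  displacement $s$ in the direction of the core curve.

  We claim that $s = 0$.  Compose inversion in $\Sigma$ with the rotation by
  $\pi$ about the line containing the leg.  This map preserves the projection
  plane and exchanges the inner and outer tangles.  It exchanges the slopes
  $0$ and $\infty$, and also $1$ and $-1$.  It is thus a symmetry of $\Gamma'$
  when the graph is drawn symmetrically.  By Mostow--Prasad rigidity, applied
  to the double of $E'$, it is represented by an isometry.  This isometry
  preserves the direction of the core curve of the annulus, exchanges its
  two ends, and exchanges the two arcs up to isotopy.  It follows that
  $s = -s$.

  We obtained $E'$ by undoing $n_e$ half twists.  The meridian of $C_e$ is
  therefore one of the two arcs, closed up by $n_e$ half turns along a
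  boundary circle.  Its translation vector has a component of size $n_e/2$ in
  the direction of the core curve, which proves the lemma.
\end{proof}

\begin{theorem}
  \label{thm:explicit}
  Let $m = 1$, and suppose that all four numbers $n_e$ are at least $80$,
  with exactly one of them odd.  Let $K'$ be obtained from the alternating
  hyperbolic knot $K$ by changing the marked crossing.  Then $K'$ is
  hyperbolic, and
  \begin{equation}
    \vol(K) < 24.6 < 24.7 < \vol(K') \,.
  \end{equation}
  The multiplicities $81$, $80$, $80$, $80$ give a knot $K$ with $323$
  crossings.
\end{theorem}

\begin{proof}
  The complement of $K$ is a hyperbolic Dehn filling of $M_\emptyset$, so
  $\vol(K) < V < 24.6$.  By Lemma~\ref{lem:length}, we can apply
  \eqref{eq:FKP} to $K'$ with $L = 40$.  Since $V' > 25.7$, this gives
  \[
    \vol(K') \geq \bigl(1 - (\pi/20)^2\bigr)^{3/2} \, V'
    > 0.963 \cdot 25.7 > 24.7 \,. \qedhere
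  \]
\end{proof}

\section{Conclusions}

An alternating knot need not have the largest volume among the knots with
its projection, even among those that differ from it by one crossing.  In
our examples, the long twist regions force the alternating diagram to use
the crossing for which two square tangles share a slope.  The opposite
crossing separates the slopes, creates line defects with positive deficit,
and so admits an extra layer of tetrahedra.

The bound $80$ in Theorem~\ref{thm:explicit} comes from general estimates,
and we have not tried to optimize it.  Together with the computation
reported in \cite{CKP}, it places the smallest counterexample to part (a)
between $19$ and $323$ crossings.  We do not know the exact number.  Nor do
we know the supremum of $\vol(K')/\vol(K)$ over all crossing changes in
reduced alternating diagrams of hyperbolic knots;
Theorem~\ref{thm:main} shows that it is at least $V'/V$.

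\end{document}
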